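# A short proof of the growth theorem for the real anisotropic Bohnenblust–Hille constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Núñez-Alarcón, Pellegrino, Santos, Serrano-Rodríguez and Teixeira showed that the diameter of the exponent vector governs the growth of the real anisotropic Bohnenblust–Hille constants. We prove their theorem, with the same constants, by one induction on the degree. The induction runs over a polytope of exponents, each vertex of which has an entry equal to 2, and Khinchine's inequality deletes that entry. No Bohnenblust–Hille inequality is assumed. The other four theorems of their paper follow in a few lines each.

## 1. Introduction

Let $T$ be a real $m$-linear form on $\ell_\infty^{N_1}\times\dots\times\ell_\infty^{N_m}$. Write $\|T\|$ for the supremum of $|T|$ on the product of the unit balls, and $\widehat T=(T(e_{j_1},\dots,e_{j_m}))$ for its coefficient array. For $\mathbf q\in[1,2]^m$, let $\|\cdot\|_{\mathbf q}$ be the iterated norm of $\ell_{q_1}(\ell_{q_2}(\cdots\ell_{q_m}))$, and put

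$$
C_{\mathbf q}=\sup_{N_1,\dots,N_m}\ \sup_{T\neq0}\ \frac{\|\widehat T\|_{\mathbf q}}{\|T\|}.
$$

By truncation, this is also the optimal constant for continuous forms on $c_0^m$. Call $\mathbf q$ *admissible* if $\sum_i 1/q_i\le (m+1)/2$. Its *diameter* is $d(\mathbf q)=\max_i q_i-\min_i q_i$. With $\gamma$ the Euler–Mascheroni constant, set

$$
c=\frac{\log 2}{2}=0.3465\ldots,\qquad \vartheta=\frac{2-\log2-\gamma}{2}=0.3648\ldots
$$

We give a new proof of the main theorem of [8].

**Theorem A** ([8, Theorem A]). *For each $m\ge2$ let $\mathbf q^{(m)}\in[1,2]^m$ be admissible, with constant $C_m$ and diameter $d_m$.*

*(i) $\log C_m/\log m\to\infty$ if and only if $md_m/\log m\to\infty$.*

*(ii) If $md_m/\log m\to\infty$, then*

$$
\frac{\log2}{4}\le\liminf_{m\to\infty}\frac{\log C_m}{md_m}\le\limsup_{m\to\infty}\frac{\log C_m}{md_m}\le\frac{\log 2}{2}.
$$

*In particular, $\log C_m\asymp md_m$.*

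*(iii) If in addition $d_m\to0$, the upper bound improves to $\vartheta/2$.*

### Previous work

Extending the inequality of Bohnenblust and Hille [3], Albuquerque, Bayart, Pellegrino and Seoane-Sepúlveda [1] showed that $C_{\mathbf q}<\infty$ exactly when $\mathbf q$ is admissible. For the isotropic exponent $q_i=2m/(m+1)$, Bayart, Pellegrino and Seoane-Sepúlveda [2] proved $C_{\mathbf q}=O(m^\vartheta)$. Pellegrino [9] proved $C_{(1,2,\dots,2)}=2^{(m-1)/2}$. The diameter was introduced in [10]. Costa, Núñez-Alarcón, Pellegrino and Raposo [4] proved a general lower bound and showed that $d_m\to0$ characterizes subexponential growth.

The only earlier proof of Theorem A that I know is the one in [8]. It quotes the lower bound of [4]. For the upper bounds it rounds the smallest exponent down to a number $2k/(k+1)$ with $k$ an integer, reduces to the isotropic $k$-linear constant, and quotes [2]. The three parts then need separate estimates.

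For large diameters, part (ii) uses a second argument, based on exact formulas for $C_{\mathbf q}$. Those formulas rest on the sharp bilinear constants, an exact extension theorem, the case of two entries different from 2, and Rado's majorization theorem [8, Section 3].

### What is new

As in [8], use the coordinates

$$
x_i=\frac{2}{q_i}-1\in[0,1],\qquad s=\sum_i x_i,\qquad t=\max_i x_i .
$$

Then $\mathbf q$ is admissible if and only if $s\le1$, and $q_i=2$ if and only if $x_i=0$.

For $1\le r\le 2$, let $A_r\le 1$ be the best constant in Khinchine's inequality

$$
A_r\Big(\sum_j b_j^2\Big)^{1/2}\le\Big(\mathbb E\Big|\sum_j b_j\varepsilon_j\Big|^r\Big)^{1/r},
$$

where the $b_j$ are real and the $\varepsilon_j$ are independent uniform signs. Put $\lambda(\tau)=-\log A_{2/(1+\tau)}$ for $0\le\tau\le1$.

**Theorem 1.** *For $m\ge2$ and admissible $\mathbf q$,*

$$
c\,\big(s+(m-2)t\big)\ \le\ \log C_{\mathbf q}\ \le\ \sum_{k=1}^{m-1}\lambda\big(\max\{t,1/k\}\big).
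$$

**Corollary 2.** *For $m\ge2$ and admissible $\mathbf q$, with $d=d(\mathbf q)$ and $p=\min_i q_i$,*

$$
\frac{\log2}{4}\,(m-1)\,d\ \le\ \log C_{\mathbf q}\ \le\ \min\Big\{\frac{\log 2}{2},\frac{\vartheta}{p}\Big\}\,md+2\log m .
$$

All three parts of Theorem A are read off from Corollary 2.

The new contribution is the upper bound in Theorem 1 and its proof. The use of the Hölder, Minkowski and Khinchine inequalities is standard [1, 2], and in the isotropic case the idea of lowering the degree one step at a time is from [2]. What is new is the induction hypothesis. It covers the whole polytope $\{0\le x_i\le\tau,\ \sum_i x_i\le1\}$ for every *real* $\tau\in[0,1]$. This removes the rounding, the appeal to isotropic constants, and the whole second argument for large diameters. The exact formulas of [8] become consequences (Section 4).

The lower bound in Theorem 1 is [4, Lemma 1.6]. We reprove it using a closed form of the recursive examples of [5, 9].

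Apart from textbook facts, the proof of Theorem A quotes only Haagerup's value of $A_r$, which [8] also uses. It is needed only for the numerical values of the upper coefficients.

## 2. Proof of Theorem 1

### The lower bound

Choose $i$ with $x_i=t$. For $l\neq i$, let the $l$-th variable be $(u_l,v_l)\in\ell_\infty^2$. Let the $i$-th variable be $(y_\delta)$, indexed by the $2^{m-1}$ sign vectors $\delta=(\delta_l)_{l\ne i}$. Put

$$
T=\sum_\delta y_\delta\prod_{l\neq i}(u_l+\delta_lv_l).
$$

On the unit balls, $|T|\le\prod_{l\ne i}\big(|u_l+v_l|+|u_l-v_l|\big)\le2^{m-1}$. Every coefficient of $T$ is $\pm1$, so

$$
\|\widehat T\|_{\mathbf q}=2^{(m-1)/q_i}\prod_{l\neq i}2^{1/q_l}=2^{m-1}\cdot2^{(s+(m-2)t)/2}.
$$

This proves the lower bound.

### The upper bound

Write $F(x)=\log C_{\mathbf q}\in[0,\infty]$. We use two standard properties of $F$.

**Convexity.** Suppose $1/q_i=(1-\theta)/\alpha_i+\theta/\beta_i$ for all $i$, with $0<\theta<1$. Hölder's inequality, applied to each index from the innermost outwards, gives $\|a\|_{\mathbf q}\le\|a\|_{\boldsymbol\alpha}^{1-\theta}\|a\|_{\boldsymbol\beta}^{\theta}$. Hence $F$ is a supremum of convex functions of $x$, so it is convex.

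**Deleting a zero.** Let $m\ge2$, let $x\in[0,\tau]^m$ have $x_i=0$, and let $x'$ be $x$ with that coordinate deleted. Then

$$
F(x)\le\lambda(\tau)+F(x'). \tag{1}
$$

To prove this, put $r=2/(1+\tau)$, so that $r\le q_l\le2=q_i$ for all $l$. Let $\mathbf q'$ correspond to $x'$. Let $T_\varepsilon$ be the $(m-1)$-linear form obtained by putting a random sign vector $\varepsilon$ in the $i$-th slot of $T$. Then $\|T_\varepsilon\|\le\|T\|$.

By Minkowski's inequality, interchanging two adjacent norms in an iterated norm, together with their indices, cannot decrease its value if the smaller exponent moves outwards. We move $\ell_2(j_i)$ to the innermost position, replace it by $L_r(\varepsilon)$ using Khinchine's inequality, and move $L_r(\varepsilon)$ to the outermost position:

$$
\|\widehat T\|_{\mathbf q}
\le\Big\|\,\|\widehat T\|_{\ell_2(j_i)}\Big\|_{\mathbf q'}
\le A_r^{-1}\Big\|\big(\mathbb E|\widehat{T_\varepsilon}|^r\big)^{1/r}\Big\|_{\mathbf q'}
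\le A_r^{-1}\Big(\mathbb E\|\widehat{T_\varepsilon}\|_{\mathbf q'}^r\Big)^{1/r}
\le A_r^{-1}C_{\mathbf q'}\|T\|.
$$

This is (1).

**The induction.** We prove by induction on $m$ that, for every $\tau\in[0,1]$,

$$
F\le\sum_{k=1}^{m-1}\lambda\big(\max\{\tau,1/k\}\big)
\quad\text{on}\quad
P_m(\tau)=\Big\{x\in[0,\tau]^m:\ \sum_i x_i\le1\Big\}. \tag{2}
$$

Taking $\tau=t$ then gives the theorem. For $m=1$, (2) holds because $\|\widehat T\|_{q_1}\le\|\widehat T\|_1=\|T\|$.

Let $m\ge2$. Replacing $\tau$ by $\max\{\tau,1/(m-1)\}$ can only enlarge $P_m(\tau)$, and it does not change the sum in (2). So we may assume $(m-1)\tau\ge1$. By convexity, it suffices to prove (2) at a vertex $x$ of $P_m(\tau)$.

*Every vertex has a zero coordinate.* Indeed, a vertex cannot have two coordinates $x_i,x_j$ in $(0,\tau)$, since then both points $x\pm\eta(e_i-e_j)$ would lie in $P_m(\tau)$ for small $\eta>0$. So if no coordinate were zero, then $m-1$ of them would equal $\tau$ and the remaining one would be positive. Their sum would exceed $(m-1)\tau\ge1$, which is impossible.

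Deleting a zero coordinate gives a point $x'\in P_{m-1}(\tau)$. By (1) and the induction hypothesis,

$$
F(x)\le\lambda(\tau)+\sum_{k=1}^{m-2}\lambda\big(\max\{\tau,1/k\}\big).
$$

Since $\tau\ge1/(m-1)$, the term $\lambda(\tau)$ is the term $k=m-1$ of (2). ∎

## 3. Proof of Corollary 2 and Theorem A

Haagerup's theorem [6] states that, with $p_H=1.8474\ldots$ and $g$ a standard Gaussian variable,

$$
A_r=2^{1/2-1/r}\quad(1\le r\le p_H),\qquad A_r=(\mathbb E|g|^r)^{1/r}\quad(p_H\le r\le2).
$$

The function

$$
\varphi(r)=\log\mathbb E|g|^r=\tfrac r2\log2+\log\Gamma\big(\tfrac{r+1}2\big)-\tfrac12\log\pi
$$

is convex and vanishes at $r=2$. Also $\varphi'(2)=\vartheta$, because $(\Gamma'/\Gamma)(3/2)=2-\gamma-2\log2$. Hence $-\varphi(r)\le\vartheta(2-r)$, a tangent-line bound also used in [8]. Since $r=2/(1+\tau)$ means $\tau=(2-r)/r$, and since $c<\vartheta$, we obtain

$$
\lambda(\tau)\le\vartheta\tau\ \ \text{for all }\tau\in[0,1],
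\qquad
\lambda(\tau)=c\tau\ \ \text{if }\ \frac2{1+\tau}\le p_H. \tag{3}
$$

**Proof of Corollary 2.** Admissibility gives $\max_iq_i\ge2m/(m+1)\ge2-2/m$. Therefore

$$
d\le2-p\le d+\frac2m,\qquad t=\frac{2-p}{p}. \tag{4}
$$

In particular $s\ge t\ge d/2$, and the lower bound follows from Theorem 1.

For the upper bound, put $\kappa=\min\{c,\vartheta/p\}$. We claim that $\lambda(t)\le\kappa(2-p)$. If $\kappa=\vartheta/p$, this is the first part of (3). Otherwise $p<\vartheta/c<p_H$, so $\lambda(t)=ct\le c(2-p)$.

By (3), the $k$-th term of the sum in Theorem 1 is at most $\lambda(t)+\vartheta/k$. Hence

$$
\log C_{\mathbf q}\le\kappa m(2-p)+\vartheta(1+\log m)\le\kappa md+\log2+\vartheta(1+\log m).
$$

For $m\ge2$, each of the last two terms is at most $\log m$. ∎

**Proof of Theorem A.** Dividing the inequalities of Corollary 2 by $\log m$ gives (i). Dividing them by $md_m$ gives (ii). If also $d_m\to0$, then $p\to2$ by (4), so $\vartheta/p\to\vartheta/2$, which gives (iii). ∎

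**Remark.** Part (i) and the relation $\log C_m\asymp md_m$ do not need Haagerup's theorem. If $X=\sum_j b_j\varepsilon_j$ and $\mathbb EX^2=1$, then $\mathbb EX^4\le3$. Convexity of $r\mapsto\log\mathbb E|X|^r$ then gives $\lambda(\tau)\le\frac{\log3}{2}\tau$. With Theorem 1 and (4), this already yields $\log C_{\mathbf q}=O(md+\log m)$.

## 4. The other theorems of [8]

This section is not needed for Theorem A. It derives Theorems B–E of [8], stated here in the coordinates $x$, and one further estimate. Throughout, $m\ge2$ and all exponent vectors are admissible.

Applying (1) repeatedly with $\tau=0$ gives $F(0)=0$. Put $G(x)=sF(x/s)$ for $x\ne0$, and $G(0)=0$. By convexity,

$$
F(x)\le G(x),\qquad F(x+z)\le G(x)+G(z)\quad\text{if }x,z\ge0\text{ and }\sum_i(x_i+z_i)\le1. \tag{5}
$$

Applying Theorem 1 and (3) to $x/s$ gives

$$
G(x)\le b\sum_{k=1}^{m-1}\max\{t,s/k\}\le b\,\big(mt+s(1+\log m)\big) \tag{6}
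$$

with $b=\vartheta$. If $s\le12t$, we may take $b=c$, because $24/13<p_H$.

**Theorem D.** *If $t\ge s/2$, then $C_{\mathbf q}=2^{(s+(m-2)t)/2}$. For fixed $s$, the maximum of $C_{\mathbf q}$ is $2^{(m-1)s/2}$, and it is attained at each point $x=se_i$.*

*Proof.* If $t\ge s/2$, the sum in (6) equals $s+(m-2)t$. So (5) and (6) match the lower bound of Theorem 1. In particular $F(se_i)=c(m-1)s$. Every $x$ with coordinate sum $s$ is a convex combination of the points $se_i$, which gives the maximum. ∎

**Theorem B.** *For fixed diameter $d\in[0,1]$, the minimum of $C_{\mathbf q}$ is $2^{(m-1)d/(2(2-d))}$. It is attained exactly at the permutations of $(2-d,2,\dots,2)$.*

*Proof.* Since $s\ge t$ and $p\le2-d$,

$$
F(x)\ge c\big(s+(m-2)t\big)\ge c(m-1)t\ge c(m-1)\frac{d}{2-d}.
$$

Equality forces $s=t$, so at most one $q_i$ differs from 2. For such vectors, equality holds by Theorem D. ∎

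Taking $d=d_m\to0$ and $d=1$ in these examples shows that the coefficients $(\log2)/4$ and $(\log2)/2$ in Theorem A are optimal.

**Theorem C.** *The function $F^*(x)=\max_\pi F(\pi x)$, where $\pi$ runs over the permutations of the coordinates, is symmetric, convex and Schur-convex. The maximum is attained when $\pi x$ is nonincreasing. Moreover, $F(s/m,\dots,s/m)\le F^*(x)\le c(m-1)s$.*

*Proof.* The function $F^*$ is symmetric and is a maximum of convex functions. Symmetric convex functions are Schur-convex [7, Chapter 3]. If $x_i<x_{i+1}$, swapping these coordinates does not decrease $F$, by Minkowski's inequality and because permuting the variables of $T$ preserves $\|T\|$. The last assertion follows from the majorizations $(s/m,\dots,s/m)\prec x\prec se_1$ and Theorem D. ∎

**Theorem E.** *Assume the hypotheses of Theorem A(iii). For $m\ge13$, let $s_m$, $t_m$ and $w_m$ be the sum, the largest and the thirteenth largest of the coordinates $x_i$ of $\mathbf q^{(m)}$. Then*

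$$
\limsup_{m\to\infty}\frac{\log C_m}{md_m}\le\frac{\log2}{4}+\Big(\frac\vartheta2-\frac{\log2}{4}\Big)\limsup_{m\to\infty}\frac{w_m}{t_m}.
$$

*Moreover, $\log C_m/(md_m)\to(\log2)/4$ if $w_m/t_m\to0$, or if $s_m\le12t_m$ for all large $m$.*

*Proof.* Split the vector $x$ by writing $x_i=(x_i-w_m)_++\min\{x_i,w_m\}$. The first part has maximum $t_m-w_m$ and at most twelve nonzero coordinates, so (6) applies to it with $b=c$. The second part has maximum $w_m$. By (5) and (6),

$$
\log C_m\le m\big(c(t_m-w_m)+\vartheta w_m\big)+\vartheta(1+\log m).
$$

By (4), $t_m/d_m\to1/2$, and the inequality follows. If $s_m\le12t_m$, apply (6) with $b=c$ to $x$ itself. The matching lower bound is in Theorem A. ∎

Finally, Theorem 1 determines $C_{\mathbf q}$ to within a factor of 3 whenever some exponent is at most $p_H$. This estimate is not stated in [8].

**Corollary 3.** *If $p=\min_iq_i\le p_H$, then*

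$$
2^{(m-1)(1/p-1/2)}\le C_{\mathbf q}\le3\cdot2^{(m-1)(1/p-1/2)}.
$$

*Proof.* We have $1/p-1/2=t/2$, so the lower bound follows from Theorem 1 and $s\ge t$. Since $p_H<13/7$, we have $t>1/13$. Theorem 1 and (3) then give

$$
\log C_{\mathbf q}\le c\sum_{k=1}^{m-1}\max\{t,1/k\}\le c(m-1)t+c\sum_{k=1}^{12}\frac1k .
$$

The last term is less than $3.11\,c<\log3$. ∎
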